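# A short proof of the classification of harmonic mappings with equal Schwarzian derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández and Martín determined when two locally univalent harmonic mappings have the same harmonic Schwarzian derivative. We give a short elementary proof of their theorem in full. If the two Jacobians are not proportional, a Wronskian provides a local coordinate in which the square root of their ratio and its reciprocal are exponential polynomials of one real variable. Both must then be pure exponentials, which forces the dilatations to be constant. The same argument applies to minimal surfaces in any codimension.

## 1. The theorem

Write $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$. For a smooth positive function $J$ put
$$
\sigma(J)=\partial^2\log J-\tfrac12(\partial\log J)^2 .
$$

Let $f=h+\bar g$ be a locally univalent harmonic mapping of a simply connected domain $\Omega\subset\mathbb C$, with $h$ and $g$ analytic. By Lewy's theorem [7], local univalence is equivalent to the nonvanishing of the Jacobian $J_f=|h'|^2-|g'|^2$. The *harmonic Schwarzian derivative*, introduced in [5], is
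$$
S_H(f)=\sigma(|J_f|).
$$
For analytic $f$ it is the classical Schwarzian derivative $S(f)$.

By an *affine map* we mean $A(w)=\alpha w+\beta\bar w+\gamma$ with $|\alpha|\ne|\beta|$. For $|\mu|=1$, the *anti-analytic rotation* of $f$ is $R_\mu f=h+\mu\bar g$. It is defined up to an additive constant.

The mapping $f$ has *constant dilatation* $g'/h'$ (the value $\infty$ being allowed) when $h'$ and $g'$ are linearly dependent. Equivalently, $f=B\circ\psi$ with $B$ affine and $\psi$ analytic and locally univalent.

**Theorem 1** (Hernández–Martín [6]). *Let $f$ and $F$ be locally univalent harmonic mappings, of either orientation, of a simply connected domain $\Omega$.*

*(i) Suppose that $f$ has nonconstant dilatation. Then $S_H(F)=S_H(f)$ if and only if*
$$F=A\circ R_\mu f$$
*for some affine map $A$ and some $\mu$ with $|\mu|=1$.*

*(ii) Suppose that $f$ has constant dilatation, and write $f=B\circ\psi$ as above. Then $S_H(F)=S_H(f)$ if and only if*
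$$F=A\circ T\circ\psi$$
*for some affine map $A$ and some Möbius transformation $T$ with no pole in $\psi(\Omega)$.*

### Previous work

Theorem 1 combines Theorems 2 and 5 of [6], and that paper contains the only complete proof known to me. Theorem numbers and comparisons refer to its arXiv version; I have not seen the journal version.

The difficult part is (i). The proof in [6] normalizes both mappings, compares Taylor coefficients, and derives a seven-term identity between analytic and anti-analytic functions. It reduces this identity by five rounds of division and differentiation, using four auxiliary lemmas, and ends by computing coefficients in a polynomial identity of degree six. To separate (i) from (ii), it uses the theorem from [5] that $S_H(f)$ is harmonic only when the dilatation is constant.

The easier problem of equal Jacobians was solved by Constantin and Martín [4]. Li and Yang [8, §3.2] reprove case (ii) and study mappings with equal pre-Schwarzian derivatives. Chuaqui, Duren and Osgood [3] solved the analogous problem for a different Schwarzian, attached to the minimal surface over $f$. They used differential geometry and the Schwarzian tensor of Osgood and Stowe [9]. The authors of [6] remark that they do not see how to apply such tools to $S_H$, and that their own method does not apply to the operator of [3].

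### What is new

The contribution is the proof. All the difficulty is handled by the following proposition, whose proof takes about a page.

Call a function *of finite rank* if it can be written locally as a finite sum
$$
\sum_{j=1}^N\varepsilon_j|p_j|^2,\qquad \varepsilon_j=\pm1,\quad p_j\text{ analytic}.
$$
Such functions are real-analytic, and $|J_f|$ is an example with $N=2$.

**Proposition 2.** *Let $J$ and $K$ be positive functions of finite rank on a domain $\Omega$, with $\sigma(J)=\sigma(K)$. Then $J/K$ is constant, or $\log J$ and $\log K$ are both harmonic.*

The proof uses only elementary complex analysis and the form of the solutions of a linear differential equation with constant coefficients. To deduce Theorem 1 we also need the classical fact that two locally univalent analytic functions have the same Schwarzian if and only if one is a Möbius transformation of the other. No result of [3]–[6] is used.

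Since $N$ and the signs are arbitrary, the proposition also covers the operator of [3] and its analogue in any codimension (Section 4).

## 2. Proof of Proposition 2

**Step 1. The Wronskian is anti-analytic.** Put $u_1=J^{-1/2}$ and $u_2=K^{-1/2}$. Differentiating $u_1=\exp(-\frac12\log J)$ twice gives $\partial^2u_1=-\frac12\sigma(J)u_1$. By hypothesis $u_2$ satisfies the same equation. Hence
$$
\partial\,(u_1\partial u_2-u_2\partial u_1)=0,
$$
so $u_1\partial u_2-u_2\partial u_1=\bar a$ for some analytic function $a$. The positive function $v=u_2/u_1=\sqrt{J/K}$ therefore satisfies
$$
\partial v=\bar a\,J,\qquad \partial(1/v)=-\bar a\,K. \tag{1}
$$
If $a\equiv0$, the real function $v$ is constant and we are done. Assume from now on that $a(z_0)\neq0$ for some $z_0\in\Omega$.

**Step 2. Reduction to one real variable.** Let $z=\varphi(\zeta)$ be the local inverse of $\zeta=\int_{z_0}^z dw/a(w)$, defined on a small disk centered at $0$. Then $\varphi'=a\circ\varphi$. Put
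$$
V=v\circ\varphi,\qquad \tilde J=(J\circ\varphi)\,|\varphi'|^2,\qquad \tilde K=(K\circ\varphi)\,|\varphi'|^2 .
$$
The functions $\tilde J$ and $\tilde K$ are again of finite rank: replace each $p_j$ by $(p_j\circ\varphi)\varphi'$.

From here on, derivatives are taken with respect to $\zeta=x+iy$. By the chain rule, (1) becomes
$$
\partial V=\tilde J,\qquad \partial(1/V)=-\tilde K .
$$
Now $\partial V=\frac12(V_x-iV_y)$, and both $V$ and $\tilde J$ are real, so $V_y=0$. Thus $V$, $\tilde J$ and $\tilde K$ depend only on $x$, and
$$
V'=2\tilde J,\qquad (1/V)'=-2\tilde K. \tag{2}
$$

**Step 3. Both $V$ and $1/V$ are exponential polynomials.** Write $\tilde J=\sum_{j=1}^N\varepsilon_j|q_j|^2$ with $q_j$ analytic. Choose a nonzero polynomial $P$ of degree at most $N$ such that
$$
\big(P(\partial)q_j\big)(0)=0,\qquad j=1,\dots,N.
$$
This is possible because these are $N$ homogeneous linear conditions on $N+1$ coefficients. For every $n\ge0$,
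$$
\big(\bar\partial^{\,n}P(\partial)\tilde J\big)(0)=\sum_{j=1}^N\varepsilon_j\,\big(P(\partial)q_j\big)(0)\;\overline{q_j^{(n)}(0)}=0 .
$$
On functions of $x$ alone, both $\partial$ and $\bar\partial$ act as $\frac12\frac{d}{dx}$. So the real-analytic function $P(\frac12\frac d{dx})\tilde J$ vanishes to infinite order at $0$, and hence vanishes identically.

By (2), $V$ satisfies a nontrivial homogeneous linear differential equation with constant coefficients. The same argument applied to $\tilde K$ gives such an equation for $1/V$. Hence $V$ and $1/V$ are *exponential polynomials*, that is, finite sums
$$
\sum_\lambda r_\lambda(x)e^{\lambda x}
$$
with distinct exponents $\lambda\in\mathbb C$ and nonzero polynomials $r_\lambda$. This representation is unique, since the functions $x^ke^{\lambda x}$ are linearly independent on every interval.

**Step 4. $V$ is a single exponential.** Order $\mathbb C$ lexicographically, first by real part and then by imaginary part. This total order is compatible with addition. So in a product of two nonzero exponential polynomials, the term formed from the two largest exponents cannot cancel, and neither can the term formed from the two smallest.

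Let $\lambda_-\le\lambda_+$ be the extreme exponents of $V$, and $\nu_-\le\nu_+$ those of $1/V$. From $V\cdot(1/V)=1$ we get
$$
\lambda_-+\nu_-=0=\lambda_++\nu_+ .
$$
This forces $\lambda_-=\lambda_+$ and $\nu_-=\nu_+$. Each factor thus has a single term, and the two polynomial coefficients are constant because their product is $1$. Hence $V=ce^{\lambda x}$, where $c$ and $\lambda$ are positive because $V$ and $V'$ are.

By (2), $\log\tilde J$ and $\log\tilde K$ equal $\lambda x$ and $-\lambda x$ up to additive constants. Since $\log|\varphi'|$ is harmonic, $\log J$ and $\log K$ are harmonic near $z_0$. They are real-analytic, so they are harmonic throughout $\Omega$. ∎

*Sources of the ideas.* Steps 1 and 2 are a two-dimensional form of a classical observation going back to Brinkmann [1] (see also [9]): a metric carrying a function whose Hessian is a multiple of the metric is a warped product near each regular point of that function. Step 4 is the standard determination of the units in the ring of exponential polynomials. Step 3 connects the two.

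## 3. Proof of Theorem 1

We need to recover a mapping from its Jacobian. The following lemma is known (cf. [4]). We include a proof, which is a simple case of Calabi's argument of comparing Taylor coefficients [2].

**Lemma 3.** *If $f$ and $F$ are as in Theorem 1 and $J_F/J_f$ is constant, then $F=A\circ R_\mu f$ for some affine $A$ and some $\mu$ with $|\mu|=1$.*

*Proof.* Fix $z_0\in\Omega$. Compose $f$ and $F$ on the left with the inverses of their real differentials at $z_0$. This gives harmonic mappings $f_0=h_0+\bar g_0$ and $F_0=H_0+\bar G_0$ with
$$
h_0'(z_0)=H_0'(z_0)=1,\qquad g_0'(z_0)=G_0'(z_0)=0 .
$$
Their Jacobians are proportional and both equal $1$ at $z_0$, so
$$
|H_0'|^2-|G_0'|^2=|h_0'|^2-|g_0'|^2 .
$$
Applying $\partial^n$ and evaluating at $z_0$ gives $H_0^{(n+1)}(z_0)=h_0^{(n+1)}(z_0)$ for all $n\ge0$. Thus $H_0'=h_0'$. It follows that $|G_0'|=|g_0'|$, so $G_0'=\bar\mu g_0'$ for a constant $\mu$ of modulus one. Hence $F_0=R_\mu f_0$ up to an additive constant.

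Finally, write $f_0=\alpha f+\beta\bar f$ with $|\alpha|\neq|\beta|$. Up to an additive constant,
$$
R_\mu f_0=(\alpha h+\beta g)+\mu(\alpha\bar g+\beta\bar h)=\alpha\,R_\mu f+\mu\beta\,\overline{R_\mu f}.
$$
So $F_0$, and therefore $F$, is an affine map composed with $R_\mu f$. ∎

*Proof of Theorem 1.* For $A(w)=\alpha w+\beta\bar w+\gamma$ we have
$$
J_{A\circ f}=(|\alpha|^2-|\beta|^2)J_f,\qquad J_{R_\mu f}=J_f .
$$
Hence affine maps and anti-analytic rotations preserve local univalence and $S_H$. Together with $S(T\circ\psi)=S(\psi)$, this proves both "if" statements.

Conversely, suppose that $S_H(F)=S_H(f)$. Direct differentiation gives
$$
\partial\bar\partial\log|J_f|=\frac{J_f\,\partial\bar\partial J_f-|\partial J_f|^2}{J_f^2}=-\frac{|h'g''-g'h''|^2}{J_f^2}.
$$
So $\log|J_f|$ is harmonic exactly when $f$ has constant dilatation, and likewise for $F$. Apply Proposition 2 with $J=|J_f|$ and $K=|J_F|$.

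(i) Here $\log J$ is not harmonic. So $J/K$ is constant, and Lemma 3 gives $F=A\circ R_\mu f$.

(ii) Here $\log J$ is harmonic, so $\log K$ is harmonic under either alternative of the proposition. Thus $F=A\circ\Psi$ with $A$ affine and $\Psi$ analytic and locally univalent. Then
$$
S(\Psi)=S_H(F)=S_H(f)=S(\psi),
$$
so $\Psi=T\circ\psi$ for a Möbius transformation $T$. As $\Psi$ is analytic, $T$ has no pole in $\psi(\Omega)$. ∎

The normalized form of the result [6, Theorem 4 and Proposition 2] follows at once. Suppose that $f_j=h_j+\bar g_j$, $j=1,2$, are sense-preserving in the unit disk, have equal Schwarzians, and satisfy
$$
h_j(0)=g_j(0)=0,\qquad h_j'(0)=1,\qquad \omega_j(0)=0,\qquad \omega_j'(0)>0,
$$
where $\omega_j=g_j'/h_j'$. The dilatations are nonconstant, so the Jacobians are proportional. The proof of Lemma 3 with $z_0=0$ gives $h_2=h_1$ and $g_2=\bar\mu g_1$. Then $\omega_2'(0)=\bar\mu\,\omega_1'(0)$ forces $\mu=1$, and so $f_1=f_2$.

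## 4. Minimal surfaces

Let $X:\Omega\to\mathbb R^n$ be a conformal minimal immersion. Its induced metric is $\rho_X|dz|^2$, where
$$
\rho_X=2\sum_{j=1}^n|\partial X_j|^2 .
$$
The coordinates $X_j$ are harmonic, so each $\partial X_j$ is analytic and $\rho_X$ is of finite rank. The metric is flat exactly when $\log\rho_X$ is harmonic. Proposition 2 therefore gives the following.

**Corollary 4.** *Let $X:\Omega\to\mathbb R^n$ and $Y:\Omega\to\mathbb R^m$ be conformal minimal immersions with $\sigma(\rho_X)=\sigma(\rho_Y)$. Then the induced metrics are constant multiples of each other, or both are flat.*

When $X$ is the Weierstrass–Enneper lift of $f=h+\bar g$ to $\mathbb R^3$, one has $\rho_X=(|h'|+|g'|)^2$, and $\sigma(\rho_X)$ is the Schwarzian of Chuaqui, Duren and Osgood. This is the case treated in [3]. The rigidity of both harmonic Schwarzians thus follows from the same proposition.
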